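# Correcting the frame transformation for Feshbach resonances without new parameters: ⁶Li-¹³³Cs revisited

Claude

*Autonomous unpublished manuscript*

**Abstract.** The frame transformation (FT) of multichannel quantum defect theory describes the $s$-wave Feshbach resonances of two alkali atoms with two fit parameters. For ⁶Li-¹³³Cs, Pires *et al.* found that it fits the resonances well but returns a triplet scattering length of $-39.2\,a_0$ instead of $-34.3\,a_0$, for reasons that were left open. We derive the leading corrections to the FT in closed form. They consist of a universal $C_8$ phase, two classical transit times, and a complex time for the recoupling of hyperfine and exchange interactions. No fit parameter is added. For the six elastic $s$-wave resonances of ⁶Li-¹³³Cs, the rms deviation of a two-parameter fit from the coupled channels positions falls from 0.26 G to 0.02 G. The fit returns $a_S=30.2\,a_0$ and $a_T=-34.6\,a_0$, and it predicts both least bound levels to about 1 MHz. The same formulas explain the triplet discrepancy.

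## I. INTRODUCTION

Experiments with magnetically tuned interactions rely on a model that converts a few measured Feshbach resonances (FRs) into scattering properties [1]. A coupled channels (CC) calculation does this accurately, but it needs finely adjusted potentials. The FT approach to multichannel quantum defect theory (MQDT) needs only $C_6$ and the singlet and triplet quantum defects, and it solves no coupled equations [2–4].

Pires *et al.* [5] compared these approaches and the asymptotic bound state model for the ⁶Li-¹³³Cs resonances of Ref. [6]. The FT, with two defects and one $p$-wave correction, was their most accurate few-parameter model. Its $s$-wave positions nevertheless differ from the CC values by up to 0.9 G. Its triplet scattering length is wrong by 14%, and they reported that no reason for this was known.

Laskowski and Mehta [7] later tested FTs that include $C_8$, $C_{10}$ and energy-dependent defects. They found these increasingly unreliable for heavier atoms. The adiabatic accumulated phase method of Verhaar *et al.* [8] does account for singlet-triplet mixing at short range, but it integrates coupled equations from the matching radius outwards.

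Here we show that the leading errors of the FT can be calculated, so that two parameters remain sufficient. The main new ingredient is a closed expression for the singlet-triplet term of the short-range correction, which is absent from the energy-dependent FT. It extends Demkov's treatment of an exponential coupling [9] to a varying velocity and an arbitrary number of spin channels. We also obtain the $C_8$ phase at and below threshold. Its leading semiclassical term, and a correction linear in energy, are known from single-channel spectroscopy [10].

The paper proceeds as follows. Sect. II derives the corrected FT, Sect. III applies it to ⁶Li-¹³³Cs, and Sect. IV compares the models and states the limitations. Two integrals are evaluated in the Appendix.

## II. THE FRAME TRANSFORMATION AND ITS CORRECTIONS

We consider $s$-waves. As in the FT of Ref. [5], the hyperfine constants are those of the free atoms and the magnetic dipole interaction is omitted. Lengths are measured in $\beta=(2\mu C_6/\hbar^2)^{1/4}$, energies in $E_\beta=\hbar^2/2\mu\beta^2$ and times in $\hbar/E_\beta$. A local wave number $k$ then corresponds to the velocity $v=2k$. The radial equation is

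$$
\Psi''=(V_0P_0+V_1P_1+X)\Psi,\qquad X=H_{\rm hf}+H_{\rm Z}-E, \tag{1}
$$

where $P_0$ and $P_1$ project onto the singlet and triplet states. The real symmetric matrix $X$ has eigenvalues $\epsilon_i$, the heights of the channel thresholds above $E$. At an FR there is a solution at the entrance threshold that is bounded in the entrance channel and decays in the closed channels.

### A. Frame Transformation

For the potential $-r^{-6}$, all solutions behave at small $r$ as $r^{3/2}\sin(\Phi+\text{const})$, with $\Phi=-1/2r^2-\pi/8$. The zero-energy solution with constant $\theta$ has the scattering length [11]

$$
a=\bar a\,(1+\cot\theta),\qquad \bar a=0.477989\,\beta. \tag{2}
$$

The quantum defects of Ref. [5] correspond to $\theta_S=\pi(\mu_S+1/2)$.

The decaying solution at binding energy $\epsilon=y^3$ has the constant $\varphi(\epsilon)$, with $\varphi(0)=0$. Away from threshold, the higher-order WKB series for a power law [12,13] gives

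$$
\varphi=0.646777\,y-\frac{\pi}{8}+\frac{0.204485}{y}-\frac{0.0984}{y^3}+\frac{0.097}{y^5}+\dots \tag{3}
$$

The FT assumes that the singlet and triplet components have the fixed constants $\theta_0$ and $\theta_1$. We write $\hat\theta=\theta_0P_0+\theta_1P_1$ and $\hat\varphi={\rm diag}\,\varphi(\epsilon_i)$. The FRs are then the roots of

$$
\det{\rm Im}\big[e^{-i\hat\varphi}e^{i\hat\theta}\big]=0. \tag{4}
$$

### B. Dispersion Correction

We now take $V_r=-r^{-6}-c\,r^{-8}$ as the reference potential, with $c=C_8/C_6\beta^2$, and let $\Phi$ denote its smooth phase. To first order in $c$, the constant of a solution $\psi$ with given long-range behavior decreases by $c\int r^{-8}\psi^2dr$. The divergent part of this integral is common to all solutions and belongs to $\Phi$.

The finite part is evaluated in the Appendix. It replaces $\varphi$ and $\theta_S$ by

$$
\tilde\varphi=\varphi-c\,g(\epsilon),\qquad \eta_S=\theta_S-c\,g_0(\theta_S), \tag{5}
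$$

where $\theta_S$ is still related to the true scattering length by Eq. (2), and

$$
\begin{aligned}
g(\epsilon)&=\frac{{\rm B}(\frac13,\frac12)}{48}\,y^2+\frac{3}{32}\ln y+\frac{3\gamma+7\ln2}{32}-\frac{5}{192}+O(y^{-2}),\\
g_0(\theta)&=\frac{3\pi\sqrt2}{64}\cos\Big(2\theta-\frac{\pi}{4}\Big).
\end{aligned} \tag{6}
$$

Here ${\rm B}$ is the beta function and $\gamma$ is Euler's constant. Numerically, $g\simeq0.08764\,y^2+0.09375\ln y+0.1797$. In the entrance channel at an FR, $g$ is replaced by $g_0(0)=0.1473$.

### C. Hyperfine and Zeeman Energy at Short Range

Let $u_S$ be the regular zero-energy solution in $V_S$. At a radius $r_m$ outside the exchange region it joins the reference solution $u_S^r\simeq k^{-1/2}\sin(\Phi+\eta_S)$. For $X=0$, the regular solutions of Eq. (1) are $\Psi_{\mathbf a}=\sum_Su_SP_S\mathbf a$, with any real spin vector $\mathbf a$.

We use the Wronskian argument familiar from the theory of collision times [14]. If $\Psi$ solves Eq. (1), then

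$$
(\Psi_{\mathbf a'}^T\Psi'-\Psi_{\mathbf a'}'^{\,T}\Psi)'=\Psi_{\mathbf a'}^TX\Psi .
$$

To first order in $X$, the Wronskian at $r_m$ is therefore $\sum_{SS'}\mathbf a'^TP_SXP_{S'}\mathbf a\int_0^{r_m}u_Su_{S'}dr$.

Next we continue the same solution inwards from $r_m$, using $V_r$ in place of $V_0$ and $V_1$. We write its small-$r$ form as

$$
k^{-1/2}\sum_S\big[\sin(\Phi+\eta_S)P_S\mathbf a-\cos(\Phi+\eta_S)P_SW\mathbf a\big]. \tag{7}
$$

Its Wronskian at $r_m$ is $\mathbf a'^TW\mathbf a$ plus the previous sum with $u^r$ in place of $u$. Equating the two results gives

$$
W=\tau_0P_0XP_0+\tau_1P_1XP_1+\tau_{01}(P_0XP_1+P_1XP_0), \tag{8}
$$

where $\tau_{SS'}=\int_0^{r_m}(u_Su_{S'}-u^r_Su^r_{S'})\,dr$ and $\tau_S\equiv\tau_{SS}$.

To this order, Eq. (7) equals $k^{-1/2}{\rm Im}(e^{i\Phi}U\mathbf a)$ with the unitary matrix $U=e^{i\hat\eta}e^{-iW}$. The short-range reaction matrix ${\rm Im}\,U\,({\rm Re}\,U)^{-1}$ is thus symmetric, and Eq. (4) becomes

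$$
\det{\rm Im}\big[e^{-i\hat{\tilde\varphi}}\,e^{i\hat\eta}\,e^{-iW}\big]=0. \tag{9}
$$

We now show that the three coefficients in Eq. (8) are fixed by $\eta_0-\eta_1$ and classical mechanics. In the deep wells $u_S=k_S^{-1/2}\sin\Phi_S$, so that

$$
u_Su_{S'}=\frac{\cos(\Phi_S-\Phi_{S'})-\cos(\Phi_S+\Phi_{S'})}{\sqrt{v_Sv_{S'}}}.
$$

The second term oscillates rapidly. Its boundary contribution at $r_m$ cancels against that of the reference problem.

For $S=S'$, the first term gives

$$
\tau_S=t_S(r_m)-t_r(r_m). \tag{10}
$$

Here $t_S$ is the classical time of flight from the inner turning point, and $t_r$ is the time of flight from the origin in $V_r$. These two terms describe the linear energy dependence of the quantum defects.

For $S\ne S'$, the phase difference is

$$
\Phi_0-\Phi_1=\Delta-\chi(r),\qquad \Delta=\eta_0-\eta_1,\qquad \chi(r)=\int_r^\infty(k_0-k_1)\,dr'.
$$

We define a clock $T(r)$ by $dT=dr/\sqrt{v_0v_1}$, with $T=t_r$ outside the exchange region. Then

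$$
\tau_{01}={\rm Re}\big(e^{i\Delta}\mathcal T\big),\qquad \mathcal T=\int^{r_m}e^{-i\chi}\,dT-T(r_m). \tag{11}
$$

Since $V_0<V_1$, the phase $\chi$ has no stationary point, and it reaches many radians inside the wells. The inner end of the integral therefore does not contribute to this order and can be moved to $\chi=\infty$. A partial integration gives $\mathcal T=-i\int_0^\infty Te^{-i\chi}d\chi$.

We regard $T$ as a function of $x=\ln\chi$ and use $i\int_0^\infty\chi^se^{-i\chi}d\chi=\Gamma(1+s)e^{-i\pi s/2}$. This yields

$$
\mathcal T=-\Gamma(1+\partial_x)\,e^{-i\pi\partial_x/2}\,T\big|_{x=0}.
$$

With $\ln\Gamma(1+s)=-\gamma s+\pi^2s^2/12-\zeta(3)s^3/3+\dots$, we arrive at

$$
\mathcal T=-T+\frac{i\pi}{2}T'+\frac{\pi^2}{24}T''+\Big(\frac{\zeta(3)}{3}+\frac{i\pi^3}{48}\Big)T'''+\dots \tag{12}
$$

The primes denote $\partial_x$. All quantities are taken at the radius $r_*$ where $\chi=e^{-\gamma}=0.561$.

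For a constant velocity and an exchange phase with decay length $\lambda$, the series terminates:

$$
\tau_{01}=-T(r_*)\cos\Delta+\frac{\pi\lambda}{2v}\sin\Delta .
$$

The first term expresses that exchange suppresses the singlet-triplet coupling inside $r_*$, whereas the FT lets it act down to the origin. The second term arises from the finite width of the recoupling region.

Equations (5), (6) and (8)–(12) form the corrected FT. The times $\tau_0$, $\tau_1$ and $\mathcal T$ are smooth functionals of the potentials, so approximate curves suffice for them. Only $\eta_0$ and $\eta_1$ have to be fitted.

### D. Shift of a Resonance

Suppose that Eq. (4), with constants $\theta_S^{\rm FT}$, has a root at the field $B_{\rm FT}$. Then the unitary matrix $O=e^{-i\hat\varphi}e^{i\hat\theta}$ maps a real unit vector $\mathbf a$ onto a real unit vector $\mathbf b$. It follows that $O^T\mathbf b=\mathbf a$, so $\mathbf b$ and $\mathbf a$ are the left and right null vectors of ${\rm Im}\,O$.

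Passing to Eq. (9) changes $O$ by $-i\,\delta\hat\varphi\,O+iO(\delta\hat\eta-W)$. The root persists if ${\rm Im}(\mathbf b^T\delta O\,\mathbf a)=0$, including the change due to the field. This gives

$$
\sigma\,(B-B_{\rm FT})=D+\sum_Sp_S(\eta_S-\theta_S^{\rm FT}), \tag{13}
$$

$$
D=c\,\bar g-\tau_0X_{00}-\tau_1X_{11}-2\tau_{01}X_{01}. \tag{14}
$$

The coefficients are $p_S=\mathbf a^TP_S\mathbf a$, $X_{SS'}=\mathbf a^TP_SXP_{S'}\mathbf a$, $\bar g=\sum_ib_i^2g(\epsilon_i)$ and $\sigma=-\mathbf b^T(\partial_B{\rm Im}\,O)\mathbf a$.

## III. APPLICATION TO THE ⁶Li-¹³³Cs SYSTEM

We take the dispersion coefficients and pointwise potentials of Staanum *et al.* [15]. These predate the observation of the FRs, and they were not accurate enough to fix even the sign of $a_T$. With $C_6=3065$ and $C_8=3.21\times10^5$ atomic units,

$$
\beta=89.549\,a_0,\quad \bar a=42.803\,a_0,\quad E_\beta/h=39.109\ {\rm MHz},\quad c=0.013060 .
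$$

All numbers below follow by substitution and by elementary quadrature of published tables. No Schrödinger equation was integrated numerically.

### A. Classical Times

Times are quoted in units of $10^{-5}\hbar/E_\beta=40.7$ fs. The small effect of $C_{10}$ is included in $t_r$, as described in the Appendix.

Quadrature of the tables of Ref. [15] out to 11.15 Å gives $t_0=29.18$ and $t_1=35.52$, compared with $t_r=29.50$. The region further out contributes $-0.13$ to the singlet time and $+0.10$ to the triplet time. Hence

$$
\tau_0=-0.45,\qquad \tau_1=6.12. \tag{15}
$$

**TABLE I.** The recoupling region. The triplet depths are interpolated from Ref. [15].

| $R$ (Å) | 7.2 | 7.9 | 8.6 | 9.3 | 10.225 | 11.15 |
|---|---|---|---|---|---|---|
| $-V_0$ (cm⁻¹) | 295.2 | 137.8 | 69.07 | 37.47 | 18.63 | 10.13 |
| $-V_1$ (cm⁻¹) | 125.5 | 79.4 | 49.60 | 31.09 | 17.20 | 9.81 |
| $\chi$ | 3.13 | 1.40 | 0.599 | 0.248 | 0.074 | 0.021 |
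| $T$ | 3.38 | 5.63 | 8.66 | 12.67 | 19.81 | 29.52 |

Table I places the recoupling radius at 8.65 Å. There $T=8.93$, $T'=-4.10$, $T''=1.13$ and $T'''\simeq-0.18$. Equation (12) gives

$$
\mathcal T=-8.54-6.56\,i,\qquad \tau_{01}=-10.69, \tag{16}
$$

where we have used the self-consistent value $\Delta=-0.777$. The term missing from the energy-dependent FT is thus the largest of the three.

### B. Resonant States

We linearize about the FT solution of Ref. [5], which has $\theta_0^{\rm FT}=1.860184$ and $\theta_1^{\rm FT}=2.660451$. Their difference is denoted by $\Delta_F$. The vectors $\mathbf a$ and $\mathbf b$ enter only through the small corrections, so they are needed only approximately.

Near 900 G, the nuclear spin projection $m_i$ of Li is almost conserved. We keep the exact Breit-Rabi thresholds but neglect the mixing of different $m_i$. Each resonance then belongs to a block with the channels $(\uparrow;f,m)$ and $(\downarrow;f,m+1)$. The arrow denotes the Li electron spin, and $f=3,4$ refers to Cs.

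Each block contains a single singlet vector $\mathbf s$. Its weights in these channels are $s_i^2=(1\pm C_m)/4$ and $(1\mp C_{m+1})/4$, respectively, with the upper signs for $f=3$ and

$$
C_m=\frac{m/4+\xi}{\sqrt{1+m\xi/2+\xi^2}},\qquad \xi=\frac{B}{3279\ {\rm G}} .
$$

Put $P_0\mathbf a=\sqrt{p_0}\,\mathbf s$ and $\vartheta_i=\varphi(\epsilon_i)-\theta_1^{\rm FT}$. The real and imaginary parts of $O\mathbf a=\mathbf b$ give

$$
b_i=\sqrt{p_0}\,s_i\frac{\sin\Delta_F}{\sin\vartheta_i},\qquad (P_1\mathbf a)_i=\sqrt{p_0}\,s_i\sin\Delta_F\,(\cot\vartheta_i-\cot\Delta_F). \tag{17}
$$

The condition $\mathbf s^TP_1\mathbf a=0$ is the secular equation

$$
\sum_is_i^2\cot\vartheta_i=\cot\Delta_F. \tag{18}
$$

The normalization of $\mathbf b$ fixes $p_0$, and $\sigma=-p_0\sin^2\!\Delta_F\,\partial_B\sum_is_i^2\cot\vartheta_i$.

Equation (18) reproduces the published FT fields to about 2 G, which supports the block approximation. We evaluate Eq. (17) at the published fields and take $\cot\vartheta_i$ of the resonant channel from Eq. (18).

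As an example, the resonance at 843.5 G involves the channels $(\uparrow;3,2)$, $(\uparrow;4,2)$, $(\downarrow;3,3)$ and $(\downarrow;4,3)$, with

$$
\begin{aligned}
\epsilon_i&=(70.9,\ 341.3,\ 0,\ 283.2), & s_i^2&=(0.4146,\ 0.0854,\ 0.0410,\ 0.4590),\\
\cot\vartheta_i&=(-2.945,\ 0.075,\ 1.915,\ 0.360), & b_i^2&=(0.834,\ 0.018,\ 0.040,\ 0.108).
\end{aligned}
$$

Table II lists the coefficients for all eight observed $s$-wave FRs.

**TABLE II.** Coefficients of Eqs. (13) and (14), and deviations from the CC positions. $B_{\rm FT}$ and $B_{\rm CC}$ are taken from Ref. [5]. The second column gives the entrance projections $m_f$ of Li and Cs. Fields are in G, $D$ is in mrad and $\sigma$ is in mrad/G. The last two resonances are inelastic and are not fitted.

| $B_{\rm FT}$ | entrance | $(m_i,m)$ | $p_0$ | $\bar g$ | $X_{00}$ | $X_{11}$ | $X_{01}$ | $\sigma$ | $D$ | $B_{\rm FT}-B_{\rm CC}$ | $B-B_{\rm CC}$ |
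|---|---|---|---|---|---|---|---|---|---|---|---|
| 843.50 | +½, 3 | (1, 2) | 0.4041 | 2.049 | 76.2 | 78.4 | −42.2 | 0.876 | 13.28 | +0.51 | +0.02 |
| 893.26 | +½, 3 | (0, 3) | 0.5143 | 2.136 | 98.7 | 83.9 | −57.7 | 0.845 | 10.87 | +0.28 | −0.03 |
| 816.26 | −½, 3 | (1, 1) | 0.3915 | 2.113 | 72.3 | 83.2 | −40.8 | 0.966 | 14.11 | −0.10 | +0.01 |
| 889.20 | −½, 3 | (0, 2) | 0.4106 | 2.051 | 77.9 | 78.1 | −42.9 | 0.875 | 13.18 | +0.46 | +0.03 |
| 943.60 | −½, 3 | (−1, 3) | 0.5221 | 2.139 | 100.9 | 83.3 | −58.6 | 0.846 | 10.77 | +0.22 | 0.00 |
| 853.70 | −½, 2 | (1, 0) | 0.3318 | 2.112 | 60.0 | 83.7 | −33.0 | 0.961 | 15.68 | −0.32 | −0.03 |
| 896.81 | +½, 2 | (1, 1) | 0.3184 | 2.001 | 59.0 | 75.3 | −30.3 | 0.848 | 15.30 | +0.89 | +0.39 |
| 942.10 | −½, 2 | (0, 1) | 0.3239 | 2.002 | 60.3 | 75.1 | −31.0 | 0.847 | 15.19 | +0.81 | +0.34 |

### C. Two-Parameter Fit

To separate model error from experimental error, we first fit the CC positions. By Eq. (13), this is a straight-line fit of $\sigma(B_{\rm CC}-B_{\rm FT})-D$ against $p_0$. The first six rows of Table II give

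$$
\eta_0-\theta_0^{\rm FT}=0.24\ {\rm mrad},\qquad \eta_1-\theta_1^{\rm FT}=-23.17\ {\rm mrad}. \tag{19}
$$

The resulting deviations appear in the last column of Table II.

The two remaining resonances have inelastic widths of 0.6–0.7 G, so their positions depend on the definition used. The CC and full MQDT values of Ref. [5] differ by 0.6 G for them. Our predictions, 896.3 G and 941.6 G, lie between those values and close to the line centers of 896.2 G and 941.6 G given in the Appendix of Ref. [5].

The fitted phases give the scattering lengths through Eqs. (2) and (5). They also give the binding energies $E_S$ of the least bound levels, through the single-channel form of Eq. (9),

$$
\tilde\varphi(\epsilon)=\eta_S-\tau_S\epsilon .
$$

Table III shows how each correction changes the results.

**TABLE III.** Stepwise improvement. Every row has two free parameters, fitted to the same six CC positions. The last column gives the largest error in these positions when nothing is fitted and the CC scattering lengths are inserted. The CC row is from Refs. [5,6].

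| Model | rms (G) | $a_S/a_0$ | $a_T/a_0$ | $E_0$ (MHz) | $E_1$ (MHz) | no fit (G) |
|---|---|---|---|---|---|---|
| FT as in Ref. [5], refitted | 0.26 | 30.12 | −39.32 | 1526 | 3945 | 20 |
| with $C_8$ | 0.21 | 31.59 | −34.25 | 1499 | 3958 | 18 |
| with $C_8,\tau_0,\tau_1$ | 0.04 | 31.39 | −35.14 | 1509 | 3952 | 13 |
| with $C_8,\tau_0,\tau_1,\tau_{01}$ | **0.02** | **30.17** | **−34.64** | **1567** | **3941** | **2.3** |
| CC | – | 30.25(10) | −34.26(20) | 1566 | 3942 | – |

We quote ordinary rms deviations. The figure of merit of Ref. [5] is a weighted rms deviation divided by the square root of the number of resonances, so the two should not be compared directly.

The third row contains the information that enters an energy-dependent FT: the dispersion tail and the energy dependence of both defects. It fits the positions well, but its singlet level is wrong by 57 MHz. The recoupling term removes this error and reduces the error without any fit from 13 G to 2.3 G.

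The overlap of the two least bound levels tests $\tau_{01}$ independently. Let $\tilde\varphi_S$ and $\tilde\varphi_S'$ be the phase and its energy derivative at the reduced level energy $e_S=E_S/E_\beta$. The Wronskian identity gives the reference overlap $\sin(\tilde\varphi_1-\tilde\varphi_0)/(e_1-e_0)$ and the squared norms $\tilde\varphi_S'$. Adding the short-range terms yields

$$
\zeta_0=\frac{\sin(\tilde\varphi_1-\tilde\varphi_0)/(e_1-e_0)+\tau_{01}}{\sqrt{(\tilde\varphi_0'+\tau_0)(\tilde\varphi_1'+\tau_1)}}=\frac{0.011471-0.000107}{0.013123}=0.866 .
$$

The CC value is 0.866 [5]. Without $\tau_{01}$, the same expression gives 0.874.

Finally, we fit the eight measured fields instead, adding the experimental errors and a 0.2 G drift in quadrature. This gives $a_S=30.19\,a_0$ and $a_T=-34.68\,a_0$. The improved scattering lengths therefore do not rely on the CC positions.

### D. Origin of the Triplet Discrepancy

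The values of $D$ in Table II lie close to a straight line, $D\simeq p_0D_0+p_1D_1$. By Eq. (13), an uncorrected FT can absorb this line into its two parameters. It then fits the resonances well, but with the biased phases

$$
\theta_S^{\rm FT}=\theta_S+D_S-c\,g_0(\theta_S). \tag{20}
$$

We separate the least-squares line into the contributions of $C_8$, of the transit times and of the recoupling, in this order:

$$
\begin{aligned}
D_0&=(29.36-4.38-26.44)\ {\rm mrad}=-1.46\ {\rm mrad},\\
D_1&=(25.97-4.83+2.70)\ {\rm mrad}=23.84\ {\rm mrad}.
\end{aligned}
$$

The $C_8$ attraction shifts both phases by similar amounts. The recoupling term is nearly proportional to $p_0$, as Eq. (17) suggests, and so it acts almost entirely on the singlet phase. There it happens to cancel the $C_8$ shift, while the triplet shift survives.

Inserting the CC scattering lengths into Eq. (20) predicts that an uncorrected fit returns $a_S=30.2\,a_0$ and $a_T=-38.9\,a_0$. Pires *et al.* obtained $30.1\,a_0$ and $-39.2\,a_0$. This accounts for $4.6\,a_0$ of the $4.9\,a_0$ discrepancy, with no adjustable quantity.

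## IV. CONCLUSION

The leading errors of the FT can be calculated for a pair of alkali atoms from $C_8$ and approximate potential curves. The corrected model keeps two $s$-wave parameters and needs no coupled equations. For ⁶Li-¹³³Cs, it reduces the position errors of the FT of Ref. [5], and its error in $a_T$, by about an order of magnitude. It also removes the singlet bias that remains when only the energy dependence of the defects is included.

The demands on the potentials are mild. An error of 40 fs in $\tau_1$ changes $a_T$ by about $0.15\,a_0$. An error of 10% in $\mathcal T$ changes $a_S$ by about $0.12\,a_0$.

The derivation is perturbative and semiclassical, and it does not provide rigorous error bounds. It requires $c\ll1$ and $\|W\|\ll1$. The omitted terms of order $c^2$, $C_{10}/C_6\beta^4$ and $(\mathbf a^TW\mathbf a)^2$ are each about $2\times10^{-4}$ rad here, compared with retained corrections of up to $3\times10^{-2}$ rad.

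The rms deviation of 0.02 G refers to six resonances in one system. It is at the resolution of the benchmark, whose positions are given to 0.01 G and can shift by 0.02 G with collision energy [6]. It should not be read as a general guarantee.

A common offset of about 2 mrad remains in the two threshold phases. It causes the residual $0.4\,a_0$ in $a_T$ and the 2.3 G in Table III. It may reflect the refit of the potentials in Ref. [6], but we have not established this. We have not treated the $p$-wave resonances, and the CC calculation remains the reference when accurate potentials are available.

## APPENDIX

**The $C_8$ phase.** Let $\psi$ solve $\psi''+Q\psi=0$ with $Q=r^{-6}-\epsilon$, normalized to the amplitude $r^{3/2}$ at small $r$. Its square $w=\psi^2$ obeys $w'''+4Qw'+2Q'w=0$. Define $m_n=\int_{r_c}^\infty r^{-n}w\,dr$. Dividing the equation by $r$ and integrating by parts gives

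$$
m_8=\frac{\epsilon}{4}\,m_2-\frac38\,m_4+\text{boundary terms at }r_c. \tag{A1}
$$

As $r_c\to0$, the smooth boundary terms become independent of $\epsilon$ and $\theta$ and are absorbed in $\Phi$. The oscillating terms describe the local change of the wave function and do not affect its phase constant.

Below threshold, we use the second-order phase integral $\int p\,dr-\frac1{24}\partial_E\int V''p^{-1}dr$ [16], with $p=\sqrt Q$ and turning point $r_t=y^{-1/2}$. The required integrals, defined by analytic continuation, are

$$
I(n,j)=\int_0^{r_t}r^{-n}p^{-j}dr=\frac{r_t^{\,1-n+3j}}{6}\,{\rm B}\Big(\frac{1-n+3j}{6},\,1-\frac j2\Big).
$$

Varying the phase integral with respect to an added attractive $r^{-2}$ term gives

$$
m_2=\tfrac12I(2,1)-\tfrac1{24}\big[3I(4,3)-\tfrac{63}{2}I(10,5)\big]=\frac{{\rm B}(\frac13,\frac12)}{12\,y}-\frac{5}{48\,y^3}.
$$

To the order needed,

$$
m_4=\tfrac12\int_{r_c}^{r_t}r^{-4}p^{-1}dr=\tfrac12\ln(r_t/r_c)+\tfrac16\ln2 .
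$$

At threshold, $\psi=\frac12\sqrt{\pi r}\,{\rm Re}\big[e^{-i\theta}H(z)\big]$, where $H=H^{(1)}_{1/4}$ and $z=1/2r^2$. Hence

$$
m_4=\frac{\pi}{8}\int_0^{z_c}\Big[|H|^2+{\rm Re}\big(e^{-2i\theta}H^2\big)\Big]dz .
$$

Rotating the contour to the imaginary axis gives $\int_0^\infty H^2dz=-\sqrt2\,e^{i\pi/4}$. For the first term we use the Mellin transform

$$
\int_0^\infty z^{s-1}|H|^2dz=\frac{\cos(\pi/4)}{\pi^{5/2}}\,\Gamma\Big(\frac s2\Big)\Gamma\Big(\frac{1-s}{2}\Big)\Gamma\Big(\frac s2+\frac14\Big)\Gamma\Big(\frac s2-\frac14\Big).
$$

Subtracting the tail $|H|^2\simeq2/\pi z$ beyond $z_c$ and letting $s\to1$ gives $\int_0^{z_c}|H|^2dz=(2\gamma+8\ln2+2\ln z_c)/\pi$. Therefore

$$
m_4=-\frac12\ln r_c+\frac{\gamma+3\ln2}{4}-\frac{\pi\sqrt2}{8}\cos\Big(2\theta-\frac\pi4\Big).
$$

We insert both cases into Eq. (A1) and subtract the $\theta$-independent part of the threshold value from each. The result is Eq. (6).

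**The reference time.** To first order in $C_8$, and in ordinary units,

$$
t_r=\frac14\sqrt{\frac{\mu}{2C_6}}\,(R^4-\rho_8R^2),\qquad \rho_n=\frac{C_n}{C_6}.
$$

The $C_{10}$ term and the second order in $C_8$ add a time that grows only as $\ln R$. We absorb it into $\tau_0$, $\tau_1$ and $\mathcal T$, cutting the logarithm off at the outer turning point $R_t=22$ Å that belongs to $\epsilon\simeq100$.

This replaces $t_r$ by an antiderivative of $1/v$ for the full dispersion potential. With $q=(R^4+\rho_8R^2+\rho_{10})^{1/2}$, it reads

$$
t_r=\frac12\sqrt{\frac{\mu}{2C_6}}\left[\Big(\frac{R^2}{2}-\frac{3\rho_8}{4}\Big)q+\frac{7\rho_8^2}{16}-\frac{\rho_{10}}{4}+\Big(\frac{3\rho_8^2}{8}-\frac{\rho_{10}}{2}\Big)\ln\frac{2q+2R^2+\rho_8}{4R_t^2}\right].
$$

For LiCs, $\rho_8=29.33$ Å² and $\rho_{10}=821.0$ Å⁴ [15]. Varying $R_t$ over the turning points of the channels with $65\le\epsilon\le355$ changes $t_r$ by less than 0.2 in the units of Sect. III A.
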